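\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{problem}{Problem}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Daboussi's theorem for sparse functions]
{Daboussi's theorem for sparse multiplicative functions}
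\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h:\N\to[0,1]$ be multiplicative, with
$\sum_{n\leq x}h(n)\gg x(\log\log\log x)^3/\log x$. We prove that
\[
 \sum_{n\leq x}f(n)\e(n\alpha)=o\bigg(\sum_{n\leq x}h(n)\bigg)
\]
for every irrational $\alpha$, uniformly over multiplicative $f$ with
$|f|\leq h$. This becomes false if the exponent $3$ is replaced by any
$c<1/2$. The growth threshold in a problem of Dupain, Hall and Tenenbaum
is thereby determined up to a power of $\log\log\log x$. In particular,
$n\alpha$ is uniformly distributed modulo $1$ along the integers composed
of primes from any set of relative density at least
$(1+\varepsilon)/\log\log x$, and the constant $1$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be the closed unit disc in $\C$, let $\e(t):=e^{2\pi it}$, and
write $\log_k$ for the $k$-fold iterated logarithm. For a multiplicative
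function $f:\N\to\U$, put
\[
 S_f(x,\alpha):=\sum_{n\leq x}f(n)\e(n\alpha).
\]
Daboussi \cite{Da} proved that $S_f(x,\alpha)=o(x)$ for every irrational
$\alpha$, and Montgomery and Vaughan \cite{MV} gave a nearly optimal
quantitative version. After refinements in \cite{Ba2,BG,GL}, the optimal
dependence on the denominator was obtained by Gou \cite{Gou2} and by
Robles \cite{Ro}. Robles's formulation is that, for $(a,q)=1$,
\begin{equation}\label{eq:absolute}
 S_f(x,a/q+\beta)\ll\frac{x}{\log x}+\frac{x}{\sqrt H}
 \qquad\text{if}\quad H:=q(1+|\beta|x)\leq\frac{x}{(\log x)^2}.
\end{equation}

When $|f|$ has mean value zero, Daboussi's theorem says less than the
triangle inequality. One would rather compare $S_f(x,\alpha)$ with
$S_f(x,0)$. This question goes back to Dupain, Hall and Tenenbaum
\cite{DHT}; see also \cite{Ba1}. For non-negative functions it reads as
follows.

\begin{problem}\label{prob}
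Let $h:\N\to[0,1]$ be multiplicative and put $T(x):=\sum_{n\leq x}h(n)$.
When is it true that
\begin{equation}\label{eq:DHT}
 S_h(x,\alpha)=o(T(x))\qquad\text{for every irrational }\alpha\,?
\end{equation}
\end{problem}

Dupain, Hall and Tenenbaum treated the functions $y^{\Omega(n)}$, and
Goubin \cite{Goubin} studied further classes. Bachman \cite{Ba1,Ba2},
partially answering a question of Tenenbaum, obtained precise estimates
for functions supported on a positive proportion of the primes.
Matthiesen \cite{Ma} works with nilsequences under a hypothesis of the
same kind. Analogues for smooth numbers are in \cite{BT,Dr}. All these
results use information about the values at primes. As far as we know,
\eqref{eq:DHT} has not previously been deduced from any lower bound for
$T(x)$ weaker than $T(x)\gg x$.

If the irrational $\alpha$ is not a Liouville number, then
$S_h(x,\alpha)\ll_\alpha x/\log x$ by \cite{MV}, so it suffices that
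$T(x)(\log x)/x\to\infty$. For Liouville numbers, $H$ may grow arbitrarily
slowly along a sequence of values of $x$, and then \eqref{eq:absolute} is
of no use. One might still guess that the same growth condition suffices
for all irrational $\alpha$. Our main result comes close to this guess.

\begin{thm}\label{thm:main}
Let $h:\N\to[0,1]$ be multiplicative, and suppose that for all large $x$
\begin{equation}\label{eq:growth}
 T(x)\gg\frac{x}{\log x}(\log_3x)^3.
\end{equation}
Then for every irrational $\alpha$ we have $S_f(x,\alpha)=o(T(x))$ as
$x\to\infty$, uniformly over multiplicative functions $f$ with
$|f|\leq h$.
\end{thm}

The guess itself is false: some power of $\log_3x$ is needed. For a set of
primes $\cP$, let $\langle\cP\rangle$ be the increasing sequence of
integers all of whose prime factors lie in $\cP$. Let $\pi_\cP(x)$ and
$N_\cP(x)$ be the counting functions of $\cP$ and $\langle\cP\rangle$.

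\begin{thm}\label{thm:counter}
For every $0<c<1/2$ there are a set of primes $\cP$ and an irrational
$\alpha$ such that $N_\cP(x)\gg x(\log_3x)^c/\log x$ for all large $x$,
while $(n\alpha)_{n\in\langle\cP\rangle}$ is not uniformly distributed
modulo $1$.
\end{thm}

By Weyl's criterion, \eqref{eq:DHT} fails for the indicator function of
this $\langle\cP\rangle$. Thus the critical exponent of $\log_3x$ lies
between $1/2$ and $3$. We do not determine its exact value. In terms of
the density of $\cP$, however, the threshold is determined
asymptotically.

\begin{cor}\label{cor:density}
If
\[
 \pi_\cP(x)\geq\Big(1+\frac3{\log_3x}\Big)\frac{\pi(x)}{\log_2x}
\]
for all large $x$, then $(n\alpha)_{n\in\langle\cP\rangle}$ is uniformly
distributed modulo $1$ for every irrational $\alpha$. On the other hand,
for each irrational $\alpha$, uniform distribution fails for some $\cP$
with $\pi_\cP(x)\geq\pi(x)/\log_2x$ for all large $x$.
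\end{cor}

\subsection{Structure of the proof}

Hypothesis \eqref{eq:growth} allows $T(x)$ to be far smaller than the
usual upper bound in terms of an Euler product. Every error term larger
than $x/\log x$ must therefore be compared directly with $T(x)$.

Sections~\ref{sec:prelim}--\ref{sec:two} deal with the range
$H\geq(\log_2x)^{40}$. We call a large prime $p$ dense if $|f|$ is not too
small on average over the primes up to $p$. Integers with fewer than two
dense prime factors contribute $O(x/\log x)$. From the others we extract
two dense primes, by the two-prime form of Ramar\'e's identity used by Gou
\cite[Lemma~4.1]{Gou1}. Since both primes are dense, the resulting
bilinear bound is small relative to $\sum_{n\leq x}|f(n)|$.

For smaller $H$, we remove prime factors from $n$ until what is left lies
in a range $[H^2,Z]$, with $\log_2Z\asymp H^{1/100}$, where the first
estimate applies. The factors are removed at random, with probability
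proportional to their logarithms. This is the size-biased ordering of
Donnelly and Grimmett \cite{DG}, a relative of the von Mangoldt chain of
\cite{ABL}. For us its merit is that the weights are monotone, so a lower
bound for $T$ is enough to compare them (Section~\ref{sec:words}). The
main difficulty is that the process might jump over the range $[H^2,Z]$.
Section~\ref{sec:jump} shows that this is rare, and
Section~\ref{sec:completion} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:density}. Theorem~\ref{thm:counter} is proved in
Section~\ref{sec:counter}, by placing the logarithms of the primes near
nested lattices.

Throughout, $p$ and $p'$ are primes, $\omega(n)$ is the number of distinct
prime factors of $n$, and $P^+(n)$ is the largest one, with $P^+(1)=1$. We
put
\[
 Z_j:=\exp\exp(2^j),\qquad\text{so that}\qquad
 \log Z_{j+1}=(\log Z_j)^2,\quad \log_3Z_j=j\log2.
\]

\section{Preliminary reductions}\label{sec:prelim}

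If $\alpha=a/q+\beta$ with $(a,q)=1$, we call $H=q(1+|\beta|x)$ the
\emph{height} of this approximation at scale $x$.

\begin{lem}\label{lem:minor}
Let $f:\N\to\U$ be multiplicative and let $x$ be large. If $\alpha$ has no
approximation of height at most $2(\log x)^3$, then
$S_f(x,\alpha)\ll x/\log x$. This applies in particular if $\alpha$ has an
approximation with $2(\log x)^3<H\leq\sqrt x$.
\end{lem}

\begin{proof}
By \cite[Corollary~1]{MV}, if $|\alpha-a/q|\leq q^{-2}$, $(a,q)=1$ and
$2\leq R\leq q\leq x/R$, then
\[
 S_f(x,\alpha)\ll x/\log x+xR^{-1/2}(\log R)^{3/2}.
\]
Take $R=(\log x)^3$. Dirichlet's theorem gives an approximation with
$q\leq x/R$ and $|\beta|\leq R/(qx)$. If $q\leq R$, its height is at most
$2R$. So $q>R$, and the first claim follows. For the second, the heights
$H,H'$ of two distinct approximations satisfy
$1\leq qq'(|\beta|+|\beta'|)\leq2HH'/x$.
\end{proof}

Our first goal is the following estimate, which needs no growth
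hypothesis.

\begin{prop}\label{prop:relative}
Let $f:\N\to\U$ be multiplicative and let $x$ be large. If
$\alpha=a/q+\beta$ has height $(\log_2x)^{40}\leq H\leq\sqrt x$, then
\begin{equation}\label{eq:relative}
 S_f(x,\alpha)\ll\frac x{\log x}+H^{-1/25}\sum_{n\leq x}|f(n)|
 +\sum_{\substack{n\leq x\\ n\leq4xH^{-1/4}\ \mathrm{or}\ (n,q)>H^{1/4}}}
 |f(n)|.
\end{equation}
\end{prop}

In proving it we may assume $H\leq2(\log x)^3$, by Lemma~\ref{lem:minor}.
Put
\[
 \ell:=\log_2x\leq H^{1/40},\qquad y:=H^{10},\qquad\delta:=H^{-1/20}.
\]
Call $p$ \emph{dense} if $p>y$ and
$\sum_{p'\leq p}|f(p')|\log p'\geq\delta p$. Let $\omega^*(n)$ be the
number of dense primes with $p\Vert n$. We write
$S_f(x,\alpha)=S_{\leq1}+S_{\geq2}$ according as $\omega^*(n)\leq1$ or
$\omega^*(n)\geq2$.

We also record a consequence of $\sum_{n\leq t}2^{\omega(n)}\ll t\log t$:
\begin{equation}\label{eq:omega}
 \#\{n\leq t:\omega(n)>10\log_2t-10\}\ll t/(\log t)^5.
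\end{equation}

\section{Integers with at most one dense prime factor}\label{sec:one}

\begin{lem}\label{lem:one}
We have $S_{\leq1}\ll x/\log x$.
\end{lem}

\begin{proof}
Let $\mathcal S$ consist of the non-dense primes $p>y$ and the powers $p^k$
with $p>y$ and $k\geq2$. By considering the largest non-dense prime in
$(y,t]$, and noting that higher powers occur only if $t>y^2$, we find that
\begin{equation}\label{eq:S}
 \sum_{\rho\in\mathcal S,\ \rho\leq t}|f(\rho)|\log\rho\ll\delta t.
\end{equation}
Each $n$ in $S_{\leq1}$ is a product $mdr$ of pairwise coprime factors,
where $P^+(m)\leq y$, $d$ is a product of pairwise coprime elements of
$\mathcal S$, and $r$ is $1$ or a dense prime. By \eqref{eq:S} and partial
summation,
\[
 \sum_{1<d\leq x}\frac{|f(d)|}d\leq e^{O(\delta\ell)}-1\ll\delta\ell.
\]
Rankin's trick gives, for $M\geq1$,
\begin{equation}\label{eq:rankin}
 \sum_{m\geq M,\ P^+(m)\leq y}\frac1m\ll M^{-1/\log y}\log y.
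\end{equation}
As $\log y\ll\ell$, the terms with $m>x^{1/4}$ contribute $O(x/\log x)$.
We assume from now on that $m\leq x^{1/4}$.

Suppose that $d>1$. If $n>\sqrt x$, then
$\frac14\log x\leq\log r+\sum_{\rho\Vert d}\log\rho$. We insert this
inequality and sum first over $r$ or over $\rho$, by Chebyshev's bound or
\eqref{eq:S} respectively. This shows that the terms with $d>1$ contribute
\[
 \ll\sqrt x+\frac x{\log x}\,\delta\ell\log y\ll\frac x{\log x}.
\]

Suppose next that $d=1$. Apart from $O(x^{3/4})$ terms, we have $n=mp$
with $p>\sqrt x$. By \eqref{eq:rankin}, those with $m>M:=\exp(H^{1/10})$
contribute $O(x/\log x)$. Let $\Sigma_N$ be the contribution of $m\leq M$
with $N\leq m<2N$, where $N$ is a power of $2$. As in \cite{Ba2}, we apply
Cauchy--Schwarz in the prime variable:
\[
 |\Sigma_N|^2\ll\frac{x}{N\log x}\sum_{N\leq m,m'<2N}
 \bigg|\sum_{\sqrt x<p\leq x/\max(m,m')}\e((m-m')p\alpha)\bigg|.
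\]
Let $k=|m-m'|\geq1$. We use the Siegel--Walfisz theorem, partial summation
and the bound $|c_q(ak)|\leq(k,q)$ for Ramanujan sums. Since
$H\leq2(\log x)^3$, the inner sum is
\[
 \ll\frac x{N\log x}\cdot\frac{(k,q)}{\phi(q)(1+k|\beta|x/N)}
 +\frac x{N(\log x)^{10}}.
\]
Now $1+k|\beta|x/N\geq(k/N)(1+|\beta|x)$ and
$\sum_{k\leq N}(k,q)/k\ll\tau(q)\log2N$. Also
$\tau(q)/\phi(q)\ll q^{-1/2}$. Hence
\[
 \Sigma_N\ll\frac x{\log x}\big(N^{-1/2}+H^{-1/4}(\log2N)^{1/2}\big).
\]
Summing over the $O(H^{1/10})$ values of $N$ gives $O(x/\log x)$.
\end{proof}

\section{Integers with at least two dense prime factors}\label{sec:two}

We need a bilinear estimate which loses no power of $\log P$ or $\log P'$.

\begin{lem}\label{lem:bilinear}
Let $H$ be large and $P,P'\geq H^{10}$. Let $\theta=b/r+\gamma$, where
$(b,r)=1$ and $H^{1/2}\leq r(1+|\gamma|PP')\leq H$. Then for all
$a_p,b_{p'}\in\U$ and $s>0$,
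\[
 \sum_{\substack{P<p\leq2P,\ P'<p'\leq2P'\\ pp'\leq s,\ p\neq p'}}
 a_pb_{p'}\e(pp'\theta)\ll H^{-1/5}B,
 \qquad B:=\frac{PP'}{\log P\log P'}.
\]
\end{lem}

\begin{proof}
The condition $p\neq p'$ can be dropped at a cost $O(B/H)$. Extend both
sequences by zero to all integers. Cut $(P,2P]$ into $V=\lceil H^2\rceil$
equal intervals, and split each of these into residue classes modulo $r$.
Let $\tilde a_m$ be the average of $a$ over the resulting cell containing
$m$. The Brun--Titchmarsh inequality gives
$\tilde a_m\ll r/(\phi(r)\log P)$. Define $\tilde b_n$ likewise.

On a product of two cells, $\e(mn\theta)$ varies by
$O(|\gamma|PP'/V)=O(1/H)$. The curve $mn=s$ meets only $O(V)$ of the $V^2$
rectangles. So replacing $a,b$ by $\tilde a,\tilde b$ changes the sum by
$O(B/H)$. By Cauchy--Schwarz in $m$, the new sum is
\[
 \ll B\Big(\frac r{\phi(r)}\Big)^2
 \bigg(\frac1{PP'}\sum_{0\leq k\leq P'}
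 \min\big(P,\|k\theta\|^{-1}\big)\bigg)^{1/2}.
\]
Here $|k\gamma|\leq1/(2r)$. The terms with $r\nmid k$ therefore contribute
at most $2rP'$ to the sum over $k$. Those with $r\mid k$ contribute
\[
 \ll P+\frac{PP'}r\cdot\frac{\log(2+|\gamma|PP')}{1+|\gamma|PP'}.
\]
The sum over $k$ is thus $\ll PP'H^{-1/2}\log H$, which is enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relative}]
By Lemma~\ref{lem:one} only $S_{\geq2}$ remains, and by \eqref{eq:omega}
we may restrict it to $\omega(n)\leq10\ell$. For $\omega^*(n)\geq2$ we
have the two-prime Ramar\'e identity
\begin{equation}\label{eq:ramare}
 1=\sum_{n=cpp'}\frac1{(\omega^*(c)+1)(\omega^*(c)+2)},
\end{equation}
where $(p,p')$ runs over ordered pairs of distinct dense primes not
dividing $c$. Insert this, and place $p$ and $p'$ in intervals $(P,2P]$
and $(P',2P']$ with $P,P'\in\{y,2y,4y,\dots\}$.

For triples $(c,P,P')$ with $(c,q)>H^{1/4}$ or $cPP'\leq xH^{-1/4}$, we
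take absolute values and use \eqref{eq:ramare} again. They contribute at
most the last sum in \eqref{eq:relative}.

Consider any other triple whose sum over $p,p'$ is non-empty. Then
$cPP'\leq x$, and Lemma~\ref{lem:bilinear} applies to $\theta=c\alpha$,
with $r=q/(c,q)$ and $\gamma=c\beta$. So this triple contributes
$\ll H^{-1/5}|f(c)|B$.

Fix one pair $(p,p')$ occurring in its sum. Since $p$ is dense and
$\sum_{p_1\leq t}\log p_1\leq2t$,
\[
 \sum_{\delta p/4<p_1\leq p}|f(p_1)|\log p_1\geq\frac{\delta p}2.
\]
Deleting at most $10\ell+1$ primes from this sum loses less than
$\delta p/4$, because $p>y$. The same holds for $p'$. Consequently
\[
 |f(c)|B\ll\delta^{-2}\sum_{p_1,p_1'}|f(cp_1p_1')|,
\]
where $p_1\in(\delta P/4,2P]$ and $p_1'\in(\delta P'/4,2P']$ are distinct
primes not dividing $c$, and $cp_1p_1'\leq x$. The integer $cp_1p_1'$ has
at most $10\ell$ distinct prime factors, so it arises from
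$O(\ell^2\log^2H)$ choices of $(c,p_1,p_1',P,P')$. Finally,
$H^{-1/5}\delta^{-2}\ell^2\log^2H\ll H^{-1/25}$.
\end{proof}

\section{Size-biased factorisations}\label{sec:words}

In Sections~\ref{sec:words}--\ref{sec:completion}, $h$ satisfies
\eqref{eq:growth}, and implied constants may depend on $h$.

A \emph{word} is a possibly empty sequence $\bw=(\rho_1,\dots,\rho_r)$ of
pairwise coprime prime powers, called its \emph{letters}. We write
$m_i:=\rho_1\cdots\rho_i$, with $m_0=1$. The \emph{value} of $\bw$ is
$|\bw|:=m_r$, and its \emph{weight} is
\[
 \nu(\bw):=\prod_{i=1}^r\frac{h(\rho_i)\log\rho_i}{\log m_i}.
\]
For positive numbers $b_1,\dots,b_r$, induction on $r$ gives
\begin{equation}\label{eq:perm}
 \sum_{\sigma\in\mathfrak S_r}\prod_{i=1}^r
 \frac1{b_{\sigma(1)}+\dots+b_{\sigma(i)}}=\frac1{b_1\cdots b_r}.
\end{equation}
Hence the words of value $n$ have total weight $h(n)$. For a set of words
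$\cA$, let $\nu_t(\cA)$ be the total weight of its elements of value at
most $t$.

If $|\bu|$ and $|\bv|$ are coprime and $\bv=(\rho_1,\dots,\rho_s)$, then
their concatenation satisfies
\[
 \nu(\bu\bv)=\nu(\bu)\,w_\bv(|\bu|),\qquad
 w_\bv(m):=\prod_{i=1}^s\frac{h(\rho_i)\log\rho_i}{\log(m\rho_1\cdots\rho_i)}.
\]
The function $w_\bv$ is non-increasing. We shall repeatedly use the fact
that a non-negative, non-increasing function on the integers $m\leq X$ is
a non-negative combination of the functions $\mathbf 1_{m\leq t}$ with
$t\leq X$.

Call an integer $k$, or a word of value $k$, \emph{$X$-thin} if
$\sum_{p\mid k}1/p\leq1/\log X$. By \eqref{eq:omega} and
\eqref{eq:growth}, there is a constant $t_0$ such that for all $X$-thin
$k$,
\begin{equation}\label{eq:coprime}
 \sum_{\substack{m\leq t,\ (m,k)=1\\ \omega(m)\leq10\log_2X}}h(m)
 \geq T(t)-O\Big(\frac t{\log t}\Big)\geq\frac{T(t)}2
 \qquad(t_0\leq t\leq X).
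\end{equation}

\begin{lem}[Exchange of initial segments]\label{lem:exchange}
Let $\cA$ be a set of words with values in $[t_0,X]$, such that
$\nu_t(\cA)\leq\varepsilon T(t)$ for all $t\leq X$. Let $\cV$ be a set of
$X$-thin words. Suppose that no word has more than $N$ factorisations
$\bu\bv$ in which $\bv\in\cV$, $|\bu|\leq X$, and $\bu$ has at most
$10\log_2X$ letters. Then for all $x$, the set $\cA\cV$ of concatenations
satisfies
\[
 \nu_x(\cA\cV)\leq2\varepsilon N\,T(x).
\]
One may always take $N=1+10\log_2X$.
\end{lem}

\begin{proof}
Fix $\bv\in\cV$ and write
$w_\bv(m)\mathbf 1_{m\leq\min(X,x/|\bv|)}=\sum_{t\leq X}c(t)\mathbf 1_{m\leq t}$
with $c(t)\geq0$. Then $\nu_x(\cA\bv)\leq\sum_tc(t)\nu_t(\cA)$. By
\eqref{eq:coprime}, this is at most $2\varepsilon$ times the weight of the
words $\bu\bv$ of value at most $x$ in which $|\bu|\leq X$ and $\bu$ has
at most $10\log_2X$ letters. Now sum over $\bv$.
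\end{proof}

Call a position $i$ in a word \emph{bad} if one of the following holds:
\begin{itemize}
\item[(a)] $i>10\log_2m_i$, or $m_i$ is divisible by some
$p^k>(\log m_i)^6$ with $k\geq2$;
\item[(b)] $\rho_i\leq(\log m_i)^6$.
\end{itemize}
A word is \emph{$j$-regular} if it has no bad position with $m_i>Z_j$.

Let $j$ be large. If $m_i>Z_j$ and no position from $i$ onwards is bad,
then
\begin{equation}\label{eq:thin}
 (\rho_i,\dots,\rho_r)\text{ consists of primes and is $Z_{j+2}$-thin}.
\end{equation}
Indeed, these letters are prime by (a) and (b), and their reciprocals sum
to at most $\sum_{k\geq0}(\log Z_j+k\log2)^{-6}\leq(\log Z_j)^{-4}$.

\begin{lem}\label{lem:regular}
For large $J$ and all $x$, the words of value at most $x$ which are not
$J$-regular have weight $\ll(\log Z_J)^{-1/4}T(x)$.
\end{lem}

\begin{proof}
Let $i$ be the last bad position, and let $Z_j<m_i\leq Z_{j+1}$ with
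$j\geq J$. Since $i=\omega(m_i)$, condition (a) is a property of the
integer $m_i$. By \eqref{eq:omega} and
$\sum_{p^k>B,\,k\geq2}p^{-k}\ll B^{-1/2}$, only $O(t/(\log t)^3)$ integers
up to $t$ have this property. In view of \eqref{eq:thin},
Lemma~\ref{lem:exchange} applies with $X=Z_{j+1}$,
$\varepsilon\ll(\log Z_j)^{-2}$ and $N\ll2^j$. Summing over $j\geq J$
disposes of the words for which (a) holds at $i$.

For the others, fix the value $n$, with $h(n)>0$, and regard $\nu/h(n)$ as
a probability measure on the words of value $n$. Conditionally on the
letters after position $i$, the letter $\rho_i$ equals each of the $i$
prime powers $\rho\Vert m_i$ with probability $\log\rho/\log m_i$. Suppose
that $m_i>Z_J$ and that (a) fails. Then $\log m_i\geq e^{i/10}$, and (b)
has conditional probability at most
\[
 \frac{6i\log_2m_i}{\log m_i}\ll(\log m_i)^{-1/2}
 \leq(\log Z_J)^{-1/4}e^{-i/40}.
\]
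It remains to sum over $i$ and $n$.
\end{proof}

\begin{lem}\label{lem:doubling}
There is $\eta\in(0,1/3)$, depending on $h$, such that
$T(x/d)\leq2d^{-\eta}T(x)$ for all real $x,d\geq1$.
\end{lem}

\begin{proof}
By iteration, it suffices to prove $T(x/Y^2)\leq T(x)/2$ for all $x$,
where $Y=Z_J$ and $J$ is a large constant. By Lemma~\ref{lem:regular}, at
least half of $T(x/Y^2)$ comes from $J$-regular words. Write such a word
as $\bu\bv$, where $\bu$ is the longest initial segment of value at most
$Y$. Then $\bv$ is $Y^2$-thin by \eqref{eq:thin}. Moreover
$w_\bv(|\bu|)\ll(\log Y)^{20}w_\bv(Y^2)$, because
\[
 \prod_{i:\,m_i>Y}\Big(1+\frac{2\log Y}{\log m_i}\Big)
 \leq\exp\Big(2\sum_{i\geq1}\min(1,e^{-i/10}\log Y)\Big)\ll(\log Y)^{20}.
\]
So the words in question with a given $\bv$ have weight
$\ll Y(\log Y)^{20}w_\bv(Y^2)$.

Compare these with the words $\bu'\bv$ in which $|\bu'|\leq Y^2$ and
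$\bu'$ has at most $10\log_2(Y^2)$ letters. They have value at most $x$,
and total weight $\gg Y^2(\log Y)^{-1}w_\bv(Y^2)$ by \eqref{eq:coprime}.
Each word is obtained from $O(\log_2Y)$ choices of $\bv$. Hence
$T(x/Y^2)\ll Y^{-1}(\log Y)^{22}T(x)$, which suffices for large $J$.
\end{proof}

\begin{cor}\label{cor:relative}
If $|f|\leq h$ in Proposition~\ref{prop:relative}, then
$S_f(x,\alpha)\ll x/\log x+H^{-\eta/10}T(x)$.
\end{cor}

\begin{proof}
Let $d$ run over the integers composed of primes dividing $q$. By
Lemma~\ref{lem:doubling}, the last sum in \eqref{eq:relative} is at most
\[
 T(4xH^{-1/4})+\sum_{d>H^{1/4}}T(x/d)
 \ll H^{-\eta/8}\,T(x)\prod_{p\mid q}(1-p^{-\eta/2})^{-1}.
\]
The product is $\ll q^{\eta/40}\leq H^{\eta/40}$.
\end{proof}

\section{Factorisations with a long jump}\label{sec:jump}

\begin{prop}\label{prop:jump}
Let $j$ be large and $2\leq W\leq Z_{j-2}$. Let $\mathcal J$ be the set of
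$j$-regular words such that $m_s\leq W$ and $Z_j<m_{s+1}\leq Z_{j+1}$ for
some $s\geq0$. Then for all $x$,
\[
 \nu_x(\mathcal J)\ll\frac{\log W}{j^2\log j}\,T(x).
\]
\end{prop}

The saving comes from \eqref{eq:growth} in the form
\begin{equation}\label{eq:j3}
 T(t)\gg j^3t/\log t\qquad(t\geq Z_{j-2}).
\end{equation}
A direct use of Lemma~\ref{lem:exchange} would lose a factor
$N\asymp2^j$, so we distinguish two kinds of primes. Call $p$
\emph{mobile} if $p>Z_{j-1}^3$ and
\begin{equation}\label{eq:mobile}
 \sum_{p':\ Z_{j-2}\leq p/p'\leq Z_{j-1}}
 \frac{h(p')\log p'}{p'\log(p/p')}\geq1.
\end{equation}
Call all other primes \emph{rigid}. A mobile prime can be traded in many
ways for a smaller prime times a cofactor, whereas large rigid primes are
scarce.

\begin{lem}\label{lem:rigid}
The sum of $h(p)/p$ over the rigid primes in $(Z_{j-1}^3,Z_{j+2}]$ is
$O(1)$.
\end{lem}

\begin{proof}
Put $A=\log Z_{j-2}$, so that $A^2=\log Z_{j-1}$, and let $S\geq3A^2$. Let
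$\sigma$ be the measure with mass $h(p)(\log p)/p$ at $\log p$ for each
rigid $p$ with $S<\log p\leq2S$, and let $M$ be its total mass.

Let $A\leq v\leq A^2$, and cut $(S,2S]$ into at most $2S/v$ intervals of
length at most $v$. By Cauchy--Schwarz, the pairs $(r,r')$ with
$|r-r'|\leq v$ have $(\sigma\times\sigma)$-measure at least $M^2v/(2S)$.
By Mertens' theorem, those with $|r-r'|<A$ have measure $O(AM)$. Thus
\[
 (\sigma\times\sigma)\{A\leq r-r'\leq v\}\geq\frac{M^2v}{4S}-O(AM).
\]
Integrate against $v^{-2}\,dv$ over $[A,A^2]$. Since \eqref{eq:mobile}
fails for the primes concerned, we obtain
\[
 M\geq\iint_{A\leq r-r'\leq A^2}\frac{d\sigma(r')\,d\sigma(r)}{r-r'}
 \geq\frac{M^2\log A}{4S}-O(M).
\]
Hence $M/S\ll1/\log A\ll2^{-j}$. There are $O(2^j)$ dyadic ranges
$(S,2S]$ to consider.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Put $L=\lceil j/\log j\rceil$. For a word in $\mathcal J$, the segment
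$(\rho_{s+1},\dots,\rho_r)$ consists of primes and is $Z_{j+2}$-thin, by
\eqref{eq:thin}. We divide $\mathcal J$ into three classes, and show that
each has weight $\ll Lj^{-3}(\log W)T(x)$.

\medskip
\emph{Class 1: $r<s+L$ or $m_{s+L}>Z_{j+2}$.}
Let $\cA$ be the set of segments $(\rho_1,\dots,\rho_{s+1})$ of these
words, and $\cV$ the set of complementary segments. For $t>Z_j$,
\[
 \nu_t(\cA)\leq\sum_{m\leq W}\pi(t/m)\ll\frac{t\log W}{\log t}
 \ll\frac{\log W}{j^3}\,T(t).
\]
Each $\bv\in\cV$ either has fewer than $L-1$ letters, or its first $L-1$
letters have product greater than $Z_{j+2}/Z_{j+1}>Z_{j+1}$. So if a word
equals $\bu\bv$ with $\bv\in\cV$ and $|\bu|\leq Z_{j+1}$, then $\bu$ is
fewer than $L-1$ letters shorter than the longest initial segment of value
at most $Z_{j+1}$. Lemma~\ref{lem:exchange} therefore applies with
$X=Z_{j+1}$ and $N=L$.

\medskip
\emph{Class 2: $m_{s+L}\leq Z_{j+2}$, and $\rho_{s+1},\dots,\rho_{s+L}$
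are all rigid.}
Let $\cA$ be the set of segments $(\rho_1,\dots,\rho_{s+L})$ of these
words, and put $a=(\log Z_j)/L$. Since $m_{s+1}>Z_j$, we have
\[
 \log m_{s+i}\geq\frac12\sum_{k=1}^i(a+\log\rho_{s+k})\qquad(1\leq i\leq L).
\]
Let $\lambda(p)=h(p)\log p/(a+\log p)$ for rigid $p\leq Z_{j+2}$, and
$\lambda(p)=0$ otherwise. By \eqref{eq:perm}, for $t>Z_j$,
\[
 \nu_t(\cA)\leq\sqrt t+\frac{2^L}{L!}\sum_{m\leq W}\
 \sum_{\sqrt t<mp_1\cdots p_L\leq t}\lambda(p_1)\cdots\lambda(p_L).
\]
Lemma~\ref{lem:rigid} gives
$\sum_p\lambda(p)/p\ll1+(\log Z_{j-1})/a\ll1$. The largest $p_i$ exceeds
$t^{1/(3L)}$, and we sum over it first, using Chebyshev's bound. This
yields
\[
 \nu_t(\cA)\ll\sqrt t+\frac{e^{O(L)}}{L!}\cdot\frac{t\log W}{\log t}
 \ll\frac{\log W}{2^jj^3}\,T(t),
\]
since $L!=e^{(1+o(1))j}$. Now apply Lemma~\ref{lem:exchange} with
$X=Z_{j+2}$ and $N\ll2^j$.

\medskip
\emph{Class 3: $m_{s+L}\leq Z_{j+2}$, and $p=\rho_{s+i}$ is mobile for
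some $1\leq i\leq L$.}
It suffices to obtain the bound $O(j^{-3}(\log W)T(x))$ for each fixed
$i$. Write the word as $\bu\,\bz\,p\,\bv$, where $|\bu|=m\leq W$ and $\bz$
has $i-1$ letters. Fix a pair $(\bz,\bv)$ which occurs, and put
$k=|\bz||\bv|$ and $B=Z_{j-1}^2$. The weight of the word is
\begin{equation}\label{eq:weight}
 \nu(\bu)\,w_\bz(m)\,h(p)(\log p)\,\psi(mp),\qquad
 \psi(n):=\frac{w_\bv(n|\bz|)}{\log(n|\bz|)}.
\end{equation}
The function $\psi$ is non-increasing for
$2\leq n\leq\min(Z_{j+2},x/k)$. If $\bz$ is non-empty, its first letter
exceeds $Z_j/W$. Hence $w_\bz$ varies on $[1,B]$ by a factor of at most
\[
 \big(1+\log B/\log(Z_j/W)\big)^L\leq2.
\]

We claim that, for all $t\leq Z_{j+2}$,
\begin{equation}\label{eq:trade}
 \sum_{\substack{m\leq W,\ p\text{ mobile}\\ mp\leq t}}h(m)h(p)\log p
 \ll\frac{\log W}{j^3}
 \sum_{\substack{m'\leq B<p',\ m'p'\leq t\\ (m'p',k)=1}}h(m')h(p')\log p'.
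\end{equation}
If the left side is non-empty, we may decrease $t$ until $t=mp$ for one of
its terms. The left side is $\ll t\log W$. On the right we keep only the
primes $p'\nmid k$ which appear in \eqref{eq:mobile} for this $p$. They
satisfy $p'>B$, $Z_{j-2}\leq t/p'\leq B$ and $\log(t/p')\leq2\log(p/p')$.
By \eqref{eq:coprime} and \eqref{eq:j3}, the sum on the right is
\[
 \gg j^3t\sum_{\substack{Z_{j-2}\leq p/p'\leq Z_{j-1}\\ p'\nmid k}}
 \frac{h(p')\log p'}{p'\log(p/p')}.
\]
Since $k$ is $Z_{j+2}$-thin, the primes $p'\mid k$ contribute at most
$1/\log Z_{j-2}$ to \eqref{eq:mobile}. The last sum is therefore at least
$1/2$, and \eqref{eq:trade} follows.

By \eqref{eq:weight}, \eqref{eq:trade} and the monotonicity of $\psi$, the
weight of our words with the given $(\bz,\bv)$ is $\ll j^{-3}\log W$ times
the weight of the words $\bu'\,\bz\,p'\,\bv$ of value at most $x$ with
$|\bu'|\leq B<p'$. In such a word the letter following $\bu'$ exceeds $B$.
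So $\bu'$ is its longest initial segment of value at most $B$, and then
$i$ determines $\bz$, $p'$ and $\bv$. Distinct pairs $(\bz,\bv)$ thus give
disjoint sets of words, of total weight at most $T(x)$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:minor} and \eqref{eq:growth}, we may assume that
$\alpha=a/q+\beta$ has height $H\leq2(\log x)^3$ at scale $x$. Since
$\alpha$ is irrational, $H\to\infty$ as $x\to\infty$. Define $J$, $Z$ and
$W$ by
\[
 2^{J+1}\leq H^{1/100}<2^{J+2},\qquad Z=Z_{J+1},\qquad W=H^2.
\]
Then $\log W\ll J$, so $W\leq Z_{J-2}$ for large $x$.

Call a word $\bv$ \emph{minimal} if $|\bv|\geq x/Z$ and every shorter
final segment of $\bv$ has value less than $x/Z$. Each word of value at
least $x/Z$ has exactly one minimal final segment, which is empty if
$x\leq Z$. For minimal $\bv$, put $k=|\bv|$ and write
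\[
 w_\bv(m)\mathbf 1_{m\leq x/k}=\sum_{t\leq x/k}c_\bv(t)\mathbf 1_{m\leq t},
 \qquad c_\bv(t)\geq0.
\]
Let $f_k(m)=f(m)\mathbf 1_{(m,k)=1}$ and
$T_k(t)=\sum_{m\leq t,\,(m,k)=1}h(m)$. Grouping words by their minimal
final segments, and using $|f(k)|\leq h(k)$, we get
\begin{gather}
 |S_f(x,\alpha)|\leq T(x/Z)+\sum_{\bv,t}c_\bv(t)\,|S_{f_k}(t,k\alpha)|,
 \label{eq:split}\\
 \sum_{\bv,t}c_\bv(t)\,T_k(t)\leq T(x).\label{eq:mass}
\end{gather}
By Lemma~\ref{lem:doubling}, $T(x/Z)=o(T(x))$.

Call $(\bv,t)$ \emph{good} if $\bv$ is $Z$-thin, $t>W$ and
$kt>xH^{-1/4}$. For a good pair, every prime factor of $k$ is at least
$\log Z>H$, so $(k,q)=1$. The approximation $k\alpha=ka/q+k\beta$ has
height $H'=q(1+|\beta|kt)$ at scale $t$. Since $W<t\leq Z$,
\[
 (\log_2t)^{40}\leq H^{2/5}\leq H^{3/4}\leq H'\leq H\leq\sqrt t.
\]
Corollary~\ref{cor:relative}, \eqref{eq:growth} and \eqref{eq:coprime} now
give $S_{f_k}(t,k\alpha)\ll T_k(t)/(\log_3H)^3$. By \eqref{eq:mass}, the
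good pairs contribute $o(T(x))$ to \eqref{eq:split}.

For the other pairs we use $|S_{f_k}(t,k\alpha)|\leq T_k(t)$. Their
contribution is at most the weight of the words $\bu\bv$ of value at most
$x$, with $\bv$ minimal, such that
\[
 |\bu\bv|\leq xH^{-1/4},\qquad\text{or $\bv$ is not $Z$-thin},
 \qquad\text{or }|\bu|\leq W.
\]
By Lemmas~\ref{lem:doubling} and~\ref{lem:regular}, it is enough to
consider $J$-regular words of value greater than $xH^{-1/4}$. Then $\bv$
is non-empty, since $xH^{-1/4}>W$. If $\bu$ has $s$ letters, minimality
gives $m_{s+1}>ZH^{-1/4}>Z_J$. So $\bv$ is $Z$-thin by \eqref{eq:thin},
and we must have $m_s\leq W$. By Proposition~\ref{prop:jump}, these words
have weight
\[
 \ll\sum_{j\geq J}\frac{\log W}{j^2\log j}\,T(x)\ll\frac{T(x)}{\log J}
 =o(T(x)).
\]
None of these bounds depends on $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Under the first hypothesis, partial summation gives
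$\sum_{p\in\cP,\,p\leq z}1/p\geq\log_3z+3\log_4z-O(1)$. Hence
\[
 \sum_{m\in\langle\cP\rangle,\ m\leq z}\frac1m
 \geq\prod_{p\leq z,\ p\notin\cP}\Big(1-\frac1p\Big)\sum_{n\leq z}\frac1n
 \gg(\log_2z)(\log_3z)^3.
\]
Counting the integers $mp\in\langle\cP\rangle$ with $m\leq x^{1/3}$ and
$\sqrt x<p\leq x/m$, we see that the indicator function of
$\langle\cP\rangle$ satisfies \eqref{eq:growth}. Theorem~\ref{thm:main}
and Weyl's criterion give the first assertion.

For the second we modify large primes, as in \cite[Section~7]{MV}. Start
with a set $\cP$ such that $\pi_\cP(x)=\sum_{16<p\leq x}1/\log_2p+O(1)$,
which exceeds $\pi(x)/\log_2x$ for large $x$. We shall add primes whose
reciprocals sum to at most $1$. At every stage,
\[
 \int_1^XN_\cP(t)\frac{dt}{t^2}
 \leq\prod_{p\in\cP,\ p\leq X}\Big(1-\frac1p\Big)^{-1}\ll\log_2X,
\]
so there are arbitrarily large $x$ with $N_\cP(x)\ll x/\log x$. By
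Vinogradov's theorem that $(p\alpha)$ is uniformly distributed, there are
$\gg x/\log x$ primes $p\in(x/2,x]$ outside the current set with
$\cos2\pi p\alpha\geq1/2$. Either with these primes added or without them,
\[
 \bigg|\sum_{n\in\langle\cP\rangle,\ n\leq x}\e(n\alpha)\bigg|
 \gg\frac x{\log x}\gg N_\cP(x).
\]
Make the appropriate choice, and repeat along a rapidly increasing
sequence of $x$.
\end{proof}

\section{The counterexample}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. Fix $b\in(c,1/2)$, and let
$\Delta:(0,\infty)\to(0,1]$ be non-increasing, with
\[
 \Delta(s)=\frac1{\log s}\Big(1+\frac b{\log_2s}\Big)
 \qquad\text{for large }s.
\]
We define numbers $\lambda(p)\in[0,1]$, starting from
$\lambda(p)=\Delta(\log p)$ and making changes in stages $k=1,2,\dots$. At
stage $k$, choose $J$ sufficiently large in terms of $k$ and the earlier
stages, and put
\[
 q=k!,\qquad w=J^{-1/2},\qquad K_j=2^jw/\phi(q)\quad(J\leq j\leq2J).
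\]
For $J\leq j<2J$ and $Z_j<p\leq Z_{j+1}$, set
$\lambda(p)=2^{j-1}\Delta(\log p)$ if $p\equiv1\pmod q$ and
$\operatorname{dist}(\log p,K_j\Z)\leq w$, and set $\lambda(p)=0$
otherwise. Let $\cP$ be the set of primes at which
$\lfloor\sum_{p\leq t}\lambda(p)\rfloor$ increases, and write $N=N_\cP$.

Let $\sigma$ be the measure with mass $(\log p)/p$ at $\log p$ for each
$p\in\cP$. For large $s$ and any interval $I\subset[s,s+1]$, the
Siegel--Walfisz theorem gives
\begin{equation}\label{eq:sigma}
 \sigma(I)=\int_I\Delta(v)\chi(v)\,dv+O(s^{-2}).
\end{equation}
Here $\chi=1$ outside the modified ranges. On a modified range
$(\log Z_j,\log Z_{j+1}]$, $\chi$ is $K_j/(2w)$ times the indicator
function of $K_j\Z+[-w,w]$, which is periodic with mean $1$.

\begin{lem}\label{lem:lower}
For all large $x$, we have $N(x)\gg x(\log_3x)^c/\log x$.
\end{lem}

\begin{proof}
Put $g(s)=e^{-s}N(e^s)$ and $G(s)=(\log_2s)^c/s$. From
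$N(t)\log t\geq\sum_{p\in\cP}N(t/p)\log p$ we get
\begin{equation}\label{eq:renewal}
 sg(s)\geq\int g(s-r)\,d\sigma(r).
\end{equation}
Since $K_j\Delta(\log Z_j)\ll1$, \eqref{eq:sigma} shows that
$\sigma(I)\geq\Delta(s)|I|-O(1)$ for every interval $I\subset[s/2,s]$.
Write $u=\log s$. As $G$ is eventually decreasing, partial summation gives
\begin{align*}
 \int_{u\leq s-r\leq s/2}G(s-r)\,d\sigma(r)
 &\geq\Delta(s)\int_u^{s/2}G(v)\,dv-O(G(u))\\
 &=(\log u)^c\Big(1+\frac{b-c+o(1)}{\log u}\Big).
\end{align*}
This is at least $sG(s)$ once $s$ exceeds a large constant $s_1$. Choose
$c_0>0$ with $g\geq c_0G$ on $[\log s_1,s_1]$. By \eqref{eq:renewal} and
induction on $i$, we have $g\geq c_0G$ on $[\log s_1,2^is_1]$ for every
$i$.
\end{proof}

\begin{lem}\label{lem:spike}
There are $\kappa>0$ and $x_k\to\infty$ such that at least $\kappa N(x_k)$
of the integers $n\in\langle\cP\rangle$ up to $x_k$ satisfy
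$n\equiv1\pmod{k!}$.
\end{lem}

\begin{proof}
We work at stage $k$. Implied constants are independent of the stage
unless marked by a subscript $k$, which allows dependence on $k$ and the
earlier stages but not on $J$. Put $y=Z_J$, $z=Z_{2J}$ and $K=K_{2J}$. For
$J\leq j<2J$, let
\[
 \cQ_j=\cP\cap(Z_j,Z_{j+1}],\qquad
 \cR_j=\langle\cQ_j\cup\dots\cup\cQ_{2J-1}\rangle.
\]
For $p\in\cQ_j$, write $\log p=\ell(p)+\xi(p)$ with $\ell(p)\in K_j\Z$ and
$|\xi(p)|\leq w$. Extend $\ell$ and $\xi$ completely additively to
$\cR_J$. Note that $\ell(r)\in K_j\Z$ for $r\in\cR_j$.

We have $K\leq4^J$ and $\log y=\exp(2^J)$. So \eqref{eq:sigma} and the
monotonicity of $\Delta(v)/v$ give, for every $\ell_0\in K_j\Z$,
\begin{equation}\label{eq:blocks}
 \sum_{p\in\cQ_j}\frac1p=\log2+O\Big(\frac1J\Big),\quad
 \sum_{p\in\cQ_j}\frac{\xi(p)}p\ll\frac1J,\quad
 \sum_{\substack{p\in\cQ_j\\ \ell(p)\in\ell_0+K\Z}}\frac1p\asymp2^{j-2J}.
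\end{equation}
Taking Euler products, and using $w^2=1/J$, we deduce that
\begin{equation}\label{eq:euler}
 \sum_{r\in\cR_j}\frac{e^{\tau\xi(r)}}r\asymp2^{2J-j}\qquad(\tau=0,\pm1).
\end{equation}
The same holds if we keep only those $r$ with no prime factor in
$\cQ_{2J-1}$. When these are weighted by $1/r$, the mean of $e^{|\xi(r)|}$
is $O(1)$ and the mean of $\log r$ is $O(\sqrt{\log z})$. By Markov's
inequality, there is a constant $C$ such that
\begin{equation}\label{eq:markov}
 \sum_{\substack{r\in\cR_j,\ r\leq z^{1/4}\\|\xi(r)|\leq C-1}}\frac1r
 \gg2^{2J-j}.
\end{equation}

Let $U$ be the counting function of $\cR_J$, all of whose elements are
$\equiv1\pmod q$. Let $X$ run over $K\Z\cap(0,\frac12\log z]$. We claim
that
\begin{equation}\label{eq:two-sums}
 \sum_Xe^{-X}U(e^{X+C})\gg J,\qquad\sum_Xe^{-X}N(e^{X+C})\ll J.
\end{equation}
The lemma then follows, with $x_k=e^{X+C}$ for a suitable $X$.

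For the first bound, let $J\leq j\leq2J-2$. Consider the integers $n=pr$
with $\ell(n)\in K\Z$, where $p\in\cQ_j$ and $r\in\cR_{j+1}$ satisfies the
conditions in \eqref{eq:markov}. Each contributes $\gg1/n$ to the term
$X=\ell(n)$. By \eqref{eq:blocks} and \eqref{eq:markov}, they contribute
$\gg1$ in total, and different $j$ give different integers $n$.

For the second bound, put $\psi_j(s)=\exp(-\operatorname{dist}(s,K_j\Z))$.
Summing over $X$ first, we see that the sum is
\[
 \ll\sum_{n\in\langle\cP\rangle,\ n\leq z}\frac{\psi_{2J}(\log n)}n.
\]
Let $m$ be the part of $n$ composed of primes up to $y$. Either $n=m$, or
$n=mpr$ with $p\in\cQ_j$ and $r\in\cR_j$ for some $j$. By
\eqref{eq:blocks},
\[
 \sum_{p\in\cQ_j}\frac{\psi_{2J}(\log mpr)}p
 \ll2^{j-2J}\psi_j(\log mr)\leq2^{j-2J}e^{|\xi(r)|}\psi_j(\log m).
\]
We sum over $r$ by \eqref{eq:euler}. The second sum in
\eqref{eq:two-sums} is then $\ll\sum_{j=J}^{2J}E_j$, where
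\[
 E_j:=\sum_{m\in\langle\cP\rangle,\ P^+(m)\leq y}\frac{\psi_j(\log m)}m.
\]

Up to $y$, the set $\cP$ agrees with the set $\cP'$ obtained by performing
only the first $k-1$ stages, and $\cP'$ does not depend on $J$. For large
$t$,
\[
 \Pi(t):=\prod_{p\in\cP',\ p\leq t}(1-1/p)^{-1}\ll_k(\log_2t)(\log_3t)^b.
\]
In particular $\sum_p\Pi(p)/(p\log p)$ converges. Before choosing $J$, we
can therefore fix a large $Y$, beyond all earlier modified ranges, with
\[
 \sum_{m\in\langle\cP'\rangle}\frac1{m\log\max(P^+(m),Y)}\leq1.
\]
The terms of $E_j$ with $P^+(m)<Y$ contribute $O(1)$ when $J$ is large.
Indeed, their reciprocals have a finite sum independent of $J$, and
$\psi_j(\log m)=1/m$ for $\log m\leq K_J/2$.

In the other terms write $m=m'p$, with $p\geq P:=\max(P^+(m'),Y)$. The
integral of $\psi_j$ over a period is at most $2$, and $\Delta(v)/v$
decreases. So \eqref{eq:sigma} gives
\[
 \sum_{p\in\cP',\ P\leq p\leq y}\frac{\psi_j(\log m'p)}p
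 \ll\frac1{\log P}+\frac1{K_j}\sum_{p\in\cP',\ P\leq p\leq y}\frac1p.
\]
Summing over $m'$ with weight $1/m'$, we find $E_j\ll1+\Pi(y)/K_j$. Hence
$\sum_jE_j\ll J+\Pi(y)/K_J$. Finally $\Pi(y)/K_J\ll_kJ^{b+1/2}$, which is
$o(J)$ because $b<1/2$. This proves \eqref{eq:two-sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Lemma~\ref{lem:lower} gives the required growth. The real numbers $\alpha$
with $\|k!\,\alpha\|<1/(kx_k)$ for infinitely many $k$ form a dense
$G_\delta$ set, so one of them is irrational. For this $\alpha$ and these
$k$, Lemma~\ref{lem:spike} shows that $\|n\alpha-\alpha\|\leq1/k$ for at
least $\kappa N(x_k)$ of the integers $n\in\langle\cP\rangle$ up to $x_k$.
Thus $(n\alpha)_{n\in\langle\cP\rangle}$ is not uniformly distributed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price,
J. I. Shah, Q. Tang and T. Tao, \emph{Primitive sets and von Mangoldt
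chains: Erd\H{o}s Problem \#1196 and beyond}, arXiv:2605.00301.

\bibitem{Ba1} G. Bachman, \emph{Exponential sums with multiplicative
coefficients}, Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999),
128--135.

\bibitem{Ba2} G. Bachman, \emph{On exponential sums with multiplicative
coefficients, II}, Acta Arith. \textbf{106} (2003), 41--57.

\bibitem{BG} R. de la Bret\`eche and A. Granville, \emph{Exponential sums
with multiplicative coefficients and applications}, arXiv:2103.16648.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Entiers friables:
in\'egalit\'e de Tur\'an--Kubilius et applications}, Invent. Math.
\textbf{159} (2005), 531--588.

\bibitem{Da} H. Daboussi, \emph{Fonctions multiplicatives presque
p\'eriodiques B} (d'apr\`es un travail commun avec H. Delange),
Ast\'erisque \textbf{24--25} (1975), 321--324.

\bibitem{DG} P. Donnelly and G. Grimmett, \emph{On the asymptotic
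distribution of large prime factors}, J. London Math. Soc. (2) \textbf{47}
(1993), 395--404.

\bibitem{Dr} S. Drappeau, \emph{Sommes friables d'exponentielles et
applications}, arXiv:1302.4318.

\bibitem{DHT} Y. Dupain, R. R. Hall and G. Tenenbaum, \emph{Sur
l'\'equir\'epartition modulo $1$ de certaines fonctions de diviseurs},
J. London Math. Soc. (2) \textbf{26} (1982), 397--411.

\bibitem{Gou1} H. Gou, \emph{Logarithmic exponential sums with
multiplicative coefficients}, arXiv:2610.22081.

\bibitem{Gou2} H. Gou, \emph{On exponential sums with multiplicative
coefficients}, arXiv:2610.22345.

\bibitem{Goubin} L. Goubin, \emph{Sommes d'exponentielles et principe de
l'hyperbole}, Acta Arith. \textbf{73} (1995), 303--324.

\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large values of
exponential sums with multiplicative coefficients}, arXiv:2604.02306.

\bibitem{Ma} L. Matthiesen, \emph{Generalized Fourier coefficients of
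multiplicative functions}, Algebra Number Theory \textbf{12} (2018),
1311--1400.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums
with multiplicative coefficients}, Invent. Math. \textbf{43} (1977),
69--82.

\bibitem{Ro} N. Robles, \emph{A folklore conjecture on multiplicative
exponential sums}, arXiv:2610.19464.

\end{thebibliography}

\end{document}
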